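\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Zc}{\mathrm{Z}^r_{\mathcal{C}^0}}
\newcommand{\APL}{\mathrm{A}_{\mathrm{PL}}}
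\newcommand{\Symgr}{\mathrm{Sym}_{\mathrm{gr}}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cdga}{\textsc{cdga}}

\title{A short proof of homological stability for marked hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Aumonier and Das on smooth hypersurfaces with marked points: the integral homology h-principle, and the resulting description of the stable rational cohomology.
We enlarge the space of holomorphic sections by one real dimension at a time.
Each step preserves homology in a range because a closed half-space has no compactly supported cohomology.
The argument also improves the stable range.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected smooth complex projective variety of dimension $n\ge1$ and let $\cL$ be a line bundle on it.
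Write $\F^r(X)$ for the space of $r$-tuples $\vec x=(x_1,\dots,x_r)$ of distinct points of $X$.
A holomorphic section of $\cL$ is \emph{non-singular} if its value and its derivative never vanish together.
Such sections, with $r$ marked points on their zero locus, form the space
\[
\Z^r(\cL)=\{(f,\vec x)\in\Gamma_{\mathrm{hol}}(\cL)\times\F^r(X)\mid f\text{ is non-singular and }f(x_i)=0\text{ for all }i\}.
\]
Aumonier and Das \cite{AD} showed that its rational cohomology is computed in a range by an explicit commutative differential graded algebra (\cdga) $A_r(X,c_1(\cL))$, recalled in Construction~\ref{con:model}.
We prove their theorem in the following form.

\begin{maintheorem}\label{thm:A}
Let $r\ge1$, let $\cL$ be ample, and choose $a\geq 1$ with $\cL^{\otimes a}$ very ample.
For every $d>2a$ there is an $\fS_r$-equivariant homomorphism of graded rings
\[
H^*\big(A_r(X,c_1(\cL))\big)\longrightarrow H^*(\Z^r(\cL^{\otimes d});\QQ).
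\]
It is bijective in degree $i$ whenever $\cL^{\otimes d}$ is $(2i+r+3)$-jet ample, and in particular for all large $d$.
Hence the $\fS_r$-representation $H^i(\Z^r(\cL^{\otimes d});\QQ)$ is eventually independent of $d$.
\end{maintheorem}

Without marked points, stability is due to Tommasi \cite{Tom} for $\PP^n$, and to Aumonier \cite{Aum} and Das--Howe \cite{DH} in general.

As in \cite{AD}, Theorem~\ref{thm:A} rests on a comparison with continuous sections of the jet bundle $J^1(\cL)$.
Let $\Omega=\Omega^1_X\otimes\cL$ be the kernel of $J^1(\cL)\to\cL$ and put
\[
\Zc(\cL)=\{(s,\vec x)\in\Gamma_{\mathcal C^0}(J^1(\cL))\times\F^r(X)\mid s\text{ is nowhere zero and }s(x_i)\in\Omega\text{ for all }i\}.
\]
Taking first jets defines an equivariant map $j^1\colon\Z^r(\cL)\to\Zc(\cL)$.

\begin{maintheorem}\label{thm:B}
Let $r\ge0$ and suppose that $\cL$ is $d$-jet ample with $d\ge 2i+r+3$. Then
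\[
j^1_*\colon H_i(\Z^r(\cL);\ZZ)\longrightarrow H_i(\Zc(\cL);\ZZ)
\]
is an isomorphism.
\end{maintheorem}

In \cite[Theorem~B]{AD} the hypothesis is $d>2i+2r+3$.
The case $r=0$ is Aumonier's h-principle for smooth hypersurfaces \cite{Aum}, which we reprove rather than use.

Here is the idea.
Let $W'\subset W$ be finite-dimensional real vector spaces of sections of $J^1(\cL)$, both containing the jets of holomorphic sections, with $W'$ a hyperplane in $W$.
By duality, the change in homology from $W'$ to $W$ is measured by the compactly supported cohomology of the discriminant in the two closed \emph{halves} of $W$.
Resolve this discriminant by recording a convex combination of at most $k$ zeros of a section.
If the zeros and the marked points are fixed, the sections that remain still form a closed half-space.
So the resolution has no compactly supported cohomology at all.
It is accurate away from the sections with more than $k$ zeros, and these have large codimension.

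\subsection{Relation to earlier work}

The proof of the comparison theorem in \cite{AD} first fixes the marked points and the derivatives there, using microfibrations and fiberwise suspensions.
On each fiber it then adapts \cite{Aum} to the punctured variety.
This means constructing Vassiliev spectral sequences for a tower of spaces built from $\cL$ and its conjugate, identifying their first pages, constructing morphisms between them, and applying a Stone--Weierstrass theorem with interpolation.
We need none of these steps, because we only have to prove that a group vanishes.
In particular the marked points may move freely, and may collide with singular points.

Several of our ingredients are borrowed.
Simplicial resolutions of discriminants are due to Vassiliev \cite{Vas}; see also \cite{Vok}.
Their truncation, and the use of polynomial approximation in this setting, come from Mostovoy \cite{Mos06,Mos12}.
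Our dimension count follows those in \cite{Tom,Aum}.
Mostovoy and Mungu\'ia-Villanueva \cite{MM} observed that successive discriminants can be compared without writing down the spectral sequence.
Related comparison theorems appear in \cite{DT,Tos}.
What we have not found in the literature is the passage to half-spaces.

For the rational model we follow \cite{AD} in applying the Eilenberg--Moore theorem to a pullback square, and we rely on the same standard inputs.
Their two Moore--Postnikov stages are replaced by a change of variables, and all choices are made before the points are labelled, so that equivariance is automatic.
We do not revisit their results on Hodge weights.

\subsection{Explicit bounds}\label{sec:bounds}

A tensor product of $m$ very ample line bundles is $m$-jet ample \cite[Proposition~2.3]{BDS}.
So Theorem~\ref{thm:A} gives an isomorphism in degree $i$ for
\[
d\ge a(2i+r+3),
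\]
provided that either $a$ divides $d$, or $\cL^{\otimes j}$ is very ample for all $j\ge a$.
The second condition holds when $a$ is large enough.

\begin{remark}
A footnote to \cite[Theorem~A]{AD} gives the bound $d>\max(|\chi(X)|,a(2i+2r+3))$.
It has to be read with a proviso such as ours, and is then implied by the bound above.
To see that some proviso is needed, let $C$ be a smooth plane curve of degree $25$.
Like every smooth complex projective curve, it has a theta characteristic $\theta$ without non-zero sections, and $\theta^{\otimes2}=\cO_C(22)$.
Let $X$ be the product of $C$ with an elliptic curve, so $\chi(X)=0$, and let $\cL$ be the exterior product of $\theta(-10)$ with a bundle of degree $3$.
Then $\cL^{\otimes2}$ is very ample, but $\theta(-10)^{\otimes 11}=\theta$.
Thus $\Z^1(\cL^{\otimes11})$ is empty, although $d=11$ satisfies the quoted bound for $a=2$, $i=0$, $r=1$.
\end{remark}

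\subsection{Outline}

Section~\ref{sec:setup} sets up spaces of marked sections.
Section~\ref{sec:comparison} reduces Theorem~\ref{thm:B} to the case of a hyperplane, and Section~\ref{sec:rational} deduces Theorem~\ref{thm:A} from Theorem~\ref{thm:B}.
The hyperplane case is proved in Section~\ref{sec:half}, which can be read directly after Section~\ref{sec:comparison}.

\section{Jets and spaces of marked sections}\label{sec:setup}

We abbreviate $E=J^1(\cL)$ and $\F=\F^r(X)$.
Let $\Gamma$ be the real Banach space of continuous sections of $E$, with a supremum norm.
Let $V\subset\Gamma$ be the subspace of jets of holomorphic sections of $\cL$, which we identify with $\Gamma_{\mathrm{hol}}(\cL)$.
In Sections~\ref{sec:setup}, \ref{sec:comparison} and~\ref{sec:half}, dimensions are real and coefficients are integral.

\subsection{Jet ampleness}

The bundle $\cL$ is \emph{$d$-jet ample} if $\Gamma_{\mathrm{hol}}(\cL)\to\bigoplus_j\cL_{y_j}/\mathfrak m_{y_j}^{k_j}\cL_{y_j}$ is onto for all distinct points $y_j$ and positive integers $k_j$ with $\sum k_j=d+1$.
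The same then holds when $\sum k_j\le d+1$.
The summand is the fiber of $\cL$ if $k_j=1$, and the fiber of $E$ if $k_j=2$.

\begin{convention}\label{conv}
In Sections~\ref{sec:setup}, \ref{sec:comparison} and~\ref{sec:half}, we fix $k\ge1$ and assume that $\cL$ is $d$-jet ample with $d\ge 2k+r+1$.
\end{convention}

For a linear subspace $W$ with $V\subset W\subset\Gamma$, a configuration $\vec x\in\F$ and a finite set $S\subset X$, put
\[
W(\vec x,S)=\{s\in W\mid s(x_i)\in\Omega\text{ for all }i,\text{ and }s(y)=0\text{ for all }y\in S\}.
\]

\begin{lemma}\label{lem:interp}
Suppose that $|S|\le k+1$ and that exactly $u$ of the $x_i$ lie in $S$.
Then $W=V+W(\vec x,S)$, and $W(\vec x,S)$ has codimension $(2n+2)|S|+2(r-u)$ in $W$.
\end{lemma}

\begin{proof}
The subspace is the kernel of the evaluation map $W\to\bigoplus_{y\in S}E|_y\oplus\bigoplus_{x_i\notin S}\cL|_{x_i}$.
As $2|S|+r\le d+1$, this map is already onto when restricted to $V$.
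\end{proof}

\subsection{Marked sections}

For $W$ as above, define
\[
P(W)=\{(s,\vec x)\in W\times\F\mid s(x_i)\in\Omega\text{ for all }i\},\qquad
Z(W)=\{(s,\vec x)\in P(W)\mid s\text{ is nowhere zero}\}.
\]
Since $X$ is compact, $Z(W)$ is open in $P(W)$.
The map $j^1$ of Theorem~\ref{thm:B} is the inclusion $Z(V)\subset Z(\Gamma)$.

\subsection{Polynomial sections}

Identifying a point of projective space with an orthogonal projection of rank one, we view $X$ as a compact semialgebraic subset of some $\RR^m$.
A continuous map $g\colon X\to V$ defines a section $s_g\in\Gamma$ by $s_g(x)=g(x)(x)$.
We call $s_g$ \emph{polynomial} if $g$ is the restriction of a real polynomial map $\RR^m\to V$.

Polynomial sections are dense in $\Gamma$.
Indeed, the bundle map $V\times X\to E$ is onto, hence has a continuous splitting, so every section has the form $s_g$.
The Weierstrass theorem then applies to $g$.

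Call $W$ \emph{admissible} if it is a finite-dimensional space of polynomial sections containing $V$.
In that case the conditions $s(x)=0$ and $s(x)\in\Omega$ define semialgebraic subsets of $W\times X$, because they are pulled back from subvarieties of $V\times X$ along a polynomial map.
Moreover $P(W)$ is the kernel of a smooth surjection from the trivial bundle $W\times\F$ to a complex vector bundle of rank $r$ over $\F$.
So it is an orientable manifold, and
\begin{equation}\label{eq:dimP}
\dim P(W)=\dim W+(2n-2)r.
\end{equation}

\section{The comparison theorem}\label{sec:comparison}

We will prove the following statement, under Convention~\ref{conv}.

\begin{theorem}\label{thm:relative}
We have $H_i(Z(\Gamma),Z(V))=0$ for all $i\le k$.
\end{theorem}

Its essential case is the next proposition, whose proof we postpone to Section~\ref{sec:half}.

\begin{proposition}\label{prop:step}
Let $W'\subset W$ be admissible, with $\dim W=\dim W'+1$.
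Then $H_i(Z(W),Z(W'))=0$ for all $i\le k$.
\end{proposition}

\subsection{Finite-dimensional approximation}

The reduction is a variant of a standard argument of Palais \cite{Pal}.

\begin{lemma}\label{lem:approx}
Every class in $H_i(Z(\Gamma),Z(V))$ comes from $H_i(Z(W),Z(V))$ for some admissible $W$.
\end{lemma}

\begin{proof}
Write $\bar s$ for the image of $s\in\Gamma$ under $E\to\cL$.
The evaluation maps $V\to\bigoplus_i\cL|_{x_i}$ form a surjection of vector bundles over $\F$.
Choose a continuous splitting $\sigma_{\vec x}$ and set
\[
\rho(s,\vec x)=\big(s-\sigma_{\vec x}(\bar s(x_1),\dots,\bar s(x_r)),\ \vec x\big).
\]
This is a retraction $\Gamma\times\F\to P(\Gamma)$, and it carries $W\times\F$ into $P(W)$ for every $W\supset V$.

The given class is supported on a compact set $K\subset Z(\Gamma)$.
As $\rho^{-1}(Z(\Gamma))$ is an open neighborhood of $K$, there is a $\delta>0$ such that $\rho(s',\vec x)\in Z(\Gamma)$ whenever $(s,\vec x)\in K$ and $\|s'-s\|<\delta$.
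Let $K'$ be the projection of $K$ to $\Gamma$.
By density we can cover $K'$ by finitely many open sets, each of one of two kinds:
the $\delta$-ball around some $w_j\in V$, or the $\delta$-ball around a polynomial section $w_j$ with the closed subspace $V$ removed.
Take a subordinate partition of unity $(\phi_j)$ on $K'$ and put $\psi(s)=\sum_j\phi_j(s)w_j$.
Then $\|\psi(s)-s\|<\delta$, and $\psi(s)\in V$ if $s\in V$.
Therefore
\[
(s,\vec x,t)\longmapsto\rho\big((1-t)s+t\psi(s),\ \vec x\big)
\]
is a homotopy of maps of pairs $(K,K\cap Z(V))\to(Z(\Gamma),Z(V))$.
It starts at the inclusion and ends in $Z(W)$, where $W$ is spanned by $V$ and the $w_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
An admissible $W$ is joined to $V$ by a flag of admissible spaces, each a hyperplane in the next.
Proposition~\ref{prop:step} and the exact sequences of triples give $H_i(Z(W),Z(V))=0$ for $i\le k$.
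Now apply Lemma~\ref{lem:approx}.
\end{proof}

Theorem~\ref{thm:B} follows by taking $k=i+1$ in the exact sequence of the pair $(Z(\Gamma),Z(V))$.

\section{Rational stability}\label{sec:rational}

In this section $r\ge1$, coefficients are rational unless indicated, and $H=H^*(X;\QQ)$.
We write $\APL$ for Sullivan's polynomial forms and $\Symgr$ for the free graded commutative algebra.
A \emph{Sullivan extension} $A[z_1,\dots,z_l]$ of a \cdga{} $A$ is obtained by successively adjoining free generators of positive degree, the differential of each being a cocycle in the preceding algebra.
A quasi-isomorphism $A\to A'$ induces a quasi-isomorphism $A[z_1,\dots,z_l]\to A'[z_1,\dots,z_l]$, as one sees by filtering by powers of one generator at a time.

\subsection{Recollections on rational models}

Let $\pi_i\colon\F\to X$ be the projections.
The \cdga{} $C_r(X)$ is generated over $H^*(X^r)$ by classes $G_{ij}=G_{ji}$ of degree $2n-1$, for $i\neq j$, subject to
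\[
G_{ij}G_{jl}+G_{jl}G_{li}+G_{li}G_{ij}=0,\qquad (\pi_i^*b-\pi_j^*b)\,G_{ij}=0\quad(b\in H),
\]
for distinct $i,j,l$.
The differential vanishes on $H^*(X^r)$ and sends $G_{ij}$ to the class of the diagonal $x_i=x_j$.

\begin{theorem}[Fulton--MacPherson, Kriz]\label{thm:kriz}
There are a \cdga{} $M$, a \cdga{} $M'$ with an $\fS_r$-action, maps $\pi_i^*\colon M\to M'$ permuted by this action, and quasi-isomorphisms
\[
\APL(X)\longleftarrow M\longrightarrow H,\qquad \APL(\F)\longleftarrow M'\longrightarrow C_r(X)
\]
commuting with the $\pi_i^*$.
The first pair induces the identity of $H$, and the second pair is equivariant.
\end{theorem}

The model is that of \cite{FM,Kri}.
Its compatibility with the action and the projections is an instance of the functoriality over $\QQ$ of Morgan's model \cite[Section~8]{CH}.
One can also read it off from Zakharov's functorial model for arrangements, applied to the diagonals in $X^r$ and the empty arrangement in $X$; see \cite[Introduction and Theorem~6.3.1]{Zak}.
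These sources give zigzags of diagrams, which we have shortened to a single span by taking homotopy fiber products.

\begin{theorem}[Eilenberg--Moore; see {\cite[Chapter~20]{Hal}}]\label{thm:EM}
Let $Y'\to B'$ be a homotopy pullback of $Y\to B$, with $B$ and $B'$ path connected.
Suppose that the homotopy fiber is path connected, and that its rational cohomology has finite type and trivial $\pi_1(B)$-action.
If a map of $\APL(B)$-algebras $\APL(B)[z_1,\dots,z_l]\to\APL(Y)$ from a Sullivan extension is a quasi-isomorphism, then so is the induced map $\APL(B')[z_1,\dots,z_l]\to\APL(Y')$.
\end{theorem}

\subsection{Cohomology of the section space}

Let $p\colon E^\circ\to X$ and $q\colon\Omega^\circ\to X$ be the complements of the zero sections in $E$ and $\Omega$, and let $\Gamma^\circ$ be the space of continuous sections of $p$.
Since $H^{2n+2}(X;\ZZ)=0$, the Gysin sequence provides a class $\beta\in H^{2n+1}(E^\circ;\ZZ)$ restricting to a generator on each fiber.
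Let $(b_j)$ be a homogeneous basis of $H$ and $(b_j^\vee)$ its Poincar\'e dual basis.
The evaluation map $\ev\colon X\times\Gamma^\circ\to E^\circ$ defines classes $sb_j\in H^{|b_j|+1}(\Gamma^\circ)$ by
\begin{equation}\label{eq:ev}
\ev^*\beta=\sum_j b_j^\vee\times sb_j .
\end{equation}
The following is well known; compare \cite[Section~8.1]{Aum}.

\begin{lemma}\label{lem:sections}
The space $\Gamma^\circ$ is path connected, and $H^*(\Gamma^\circ)$ is the free graded commutative algebra on the $sb_j$.
\end{lemma}

\begin{proof}
Put $K=K(\ZZ,2n+1)$.
By Thom's theorem \cite{Tho}, \cite[Section~1]{Hae}, the space $\map(X,K)$ is connected, and its rational cohomology is free on the K\"unneth components of the evaluation class.
So it suffices to show that the map $\Gamma^\circ\to\map(X,K)$ induced by $\beta$ has rationally acyclic homotopy fiber.

This fiber is the space of sections of a fibration over $X$ whose fiber $\Phi$ is the $(2n+1)$-connected cover of $S^{2n+1}$.
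By Serre's theorem $\Phi$ has finite homotopy groups.
Restricting sections to the skeleta of $X$ gives a finite tower of fibrations, whose fibers are finite products of $j$-fold loop spaces of $\Phi$ with $j\le 2n$.
These are simply connected with finite homotopy groups.
Hence so is the space of sections, which is therefore rationally acyclic.
\end{proof}

\subsection{The model and its stabilization}

\begin{construction}[\cite{AD}]\label{con:model}
Let $H[-1]$ be the graded vector space with basis $(sb_j)$.
For $e\in H^{2n}$ and $c\in H^2$, set
\[
A_r(X;e,c)=\big(C_r(X)\otimes\Symgr(H[-1])\big)[\alpha_1,\dots,\alpha_r,\eta_1,\dots,\eta_r],
\]
where $|\alpha_i|=2n-1$, $|\eta_i|=2n$, and
\[
\diff(sb_j)=0,\qquad \diff\alpha_i=\pi_i^*e,\qquad \diff\eta_i=\varepsilon_i-\pi_i^*(c)\,\alpha_i,\qquad\text{with }\ \varepsilon_i=\sum_j\pi_i^*(b_j^\vee)\,sb_j .
\]
The group $\fS_r$ acts on $C_r(X)$, permutes the $\alpha_i$ and the $\eta_i$, and fixes the $sb_j$.
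Define $A_r(X,c)=A_r(X;[X],c)$, where $[X]\in H^{2n}$ is the orientation class.
\end{construction}

\begin{theorem}\label{thm:model}
For every line bundle $\cL$, the \cdga{}s $\APL(\Zc(\cL))$ and $A_r(X;c_n(\Omega),c_1(\cL))$ are joined by a zigzag of $\fS_r$-equivariant quasi-isomorphisms.
\end{theorem}

The proof occupies Section~\ref{sec:modelproof}. We first draw the consequence.

\begin{lemma}\label{lem:euler}
If $\cL^{\otimes a}$ is very ample and $d>2a$, then $c_n(\Omega^1_X\otimes\cL^{\otimes d})\ne0$.
\end{lemma}

\begin{proof}
On projective space, $\Omega^1(2)$ is generated by the forms $z_i\,\diff z_j-z_j\,\diff z_i$.
So $G=\Omega^1_X\otimes\cL^{\otimes2a}$, a quotient of its restriction, is globally generated.
The Chern classes of $G$ are thus represented by non-negative cycles \cite[Example~12.1.7]{Ful}.
In
\[
c_n(\Omega^1_X\otimes\cL^{\otimes d})=\sum_{j=0}^n(d-2a)^{n-j}\,c_j(G)\,c_1(\cL)^{n-j}
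\]
every term therefore has non-negative degree, and the term $j=0$ has positive degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $c=c_1(\cL)$.
By Theorem~\ref{thm:model} and Lemma~\ref{lem:euler}, the space $\Zc(\cL^{\otimes d})$ is equivariantly modelled by $A_r(X;\nu[X],d\cdot c)$ for some $\nu\ne0$.
The rescaled generators $\alpha_i/\nu$, $\eta_i/(d\nu)$ and $sb_j/(d\nu)$ identify this \cdga{} equivariantly with $A_r(X,c)$.
Composing with $(j^1)^*$ gives the ring homomorphism.
It is bijective in the stated degrees by Theorem~\ref{thm:B}.
By Section~\ref{sec:bounds}, these include any given degree once $d$ is large.
\end{proof}

\subsection{Proof of the model}\label{sec:modelproof}

Let $\iota\colon\Omega^\circ\to E^\circ$ be the inclusion.
Choose cocycles $e,c\in M$ representing $c_n(\Omega)$ and $c_1(\cL)$.
As $H^{2n+2}=0$, we can choose $h\in M^{2n+1}$ with $\diff h=ce$.
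We use the same letters for the images of these elements in forms on spaces over $X$, and we represent $\beta$ by a cocycle in $\APL(E^\circ)$.

\begin{lemma}\label{lem:iota}
After possibly changing the sign of $\beta$, the map $\iota^*$ extends to a quasi-isomorphism
\[
\APL(E^\circ)[\alpha,\eta]\longrightarrow\APL(\Omega^\circ),\qquad \diff\alpha=e,\quad \diff\eta=\beta+h-c\alpha .
\]
\end{lemma}

\begin{proof}
The bundle $q$ has the usual model of an oriented odd sphere bundle: a quasi-isomorphism $\APL(X)[\alpha]\to\APL(\Omega^\circ)$ with $\diff\alpha=e$, under which the Gysin map $q_!$ takes the coefficient of $\alpha$, up to sign.
The map $q_!\colon H^{2n+1}(\Omega^\circ)\to H^2(X)$ is injective, because $H^{2n+1}(X)=0$.

We compute $q_!\iota^*\beta$ as in \cite{AD}.
The unit sphere bundle of $\Omega$ is the transverse zero locus of the tautological section of $p^*\cL$ on the unit sphere bundle of $E$.
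Hence
\[
q_!\iota^*\beta=p_!\iota_!\iota^*\beta=p_!(\beta\cdot p^*c)=\pm c.
\]
So for one choice of sign, $\iota^*\beta$ is cohomologous to the cocycle $c\alpha-h$.
Send $\eta$ to a primitive of their difference, and consider
\[
\APL(X)[\alpha]\longrightarrow\APL(X)[\beta,\alpha,\eta]\longrightarrow\APL(E^\circ)[\alpha,\eta]\longrightarrow\APL(\Omega^\circ).
\]
The first map is a quasi-isomorphism: using $\diff\eta$ as a generator in place of $\beta$ identifies its target with $\APL(X)[\alpha]\otimes\Symgr(\eta,\diff\eta)$.
The second is one because $\APL(X)[\beta]\to\APL(E^\circ)$ is, by Leray--Hirsch.
The composite is one by construction, so the third is too.
\end{proof}

Put $Q=\F\times\Gamma^\circ$ and let $\ev_i\colon Q\to E^\circ$ be given by $\ev_i(\vec x,s)=s(x_i)$.
By definition, $\Zc(\cL)$ is the pullback of $\iota^r\colon(\Omega^\circ)^r\to(E^\circ)^r$ along $(\ev_1,\dots,\ev_r)$.

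\begin{lemma}\label{lem:pullback}
This pullback is a homotopy pullback, and it satisfies the hypotheses on spaces in Theorem~\ref{thm:EM}.
\end{lemma}

\begin{proof}
As $\iota^r$ is a map of fiber bundles over $X^r$, its restriction over $\F$ is a homotopy pullback of it.
For the first claim it thus suffices to show that $Q\to(E^\circ)^r|_{\F}$ is a Serre fibration.
Let $D$ be a disc and $I=[0,1]$.
A lifting problem for $D\times0\subset D\times I$ gives a map $\vec x\colon D\times I\to\F$, and a lift to $E^\circ$ of the projection $D\times I\times X\to X$ over the union $T$ of $D\times0\times X$ and the graphs of the $x_i$.
We must extend this lift over $D\times I\times X$.
The graphs are disjoint copies of $D\times I$, so $T$ is a compact absolute neighborhood retract that deformation retracts onto $D\times0\times X$.
Its inclusion in $D\times I\times X$ is therefore a closed cofibration and a homotopy equivalence, and the lift extends.

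The spaces $Q$ and $(E^\circ)^r$ are path connected.
The homotopy fiber of $\iota$ is $S^{2n-1}\times\Omega S^{2n+1}$, which is connected and of finite type.
Topologically $E\cong\Omega\oplus\cL$, so $\iota$ is pulled back from the analogous map over $BU(n)\times BU(1)$.
The target of that map is simply connected, so the monodromy of $\iota$, and hence of $\iota^r$, is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By the K\"unneth theorem, $r$ copies of Lemma~\ref{lem:iota} give a model of $\iota^r$.
Theorem~\ref{thm:EM} then gives a quasi-isomorphism
\[
\APL(Q)[\alpha_i,\eta_i]\longrightarrow\APL(\Zc(\cL)),\qquad
\diff\alpha_i=\pi_i^*e,\quad \diff\eta_i=\ev_i^*\beta+\pi_i^*h-\pi_i^*(c)\,\alpha_i .
\]
It is equivariant, since $\alpha_i$ and $\eta_i$ go to the pullbacks of two fixed forms along the $i$th map $\Zc(\cL)\to\Omega^\circ$.

Represent the $b_j^\vee$ by cocycles in $M$ and the $sb_j$ by cocycles in $\APL(\Gamma^\circ)$.
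By Theorem~\ref{thm:kriz} and Lemma~\ref{lem:sections}, we get equivariant quasi-isomorphisms
\[
\APL(Q)\longleftarrow M'\otimes\Symgr(H[-1])\longrightarrow C_r(X)\otimes\Symgr(H[-1]).
\]
By \eqref{eq:ev} we have $\ev^*\beta=\sum_jb_j^\vee\,sb_j+\diff\theta$ for some form $\theta$ on $X\times\Gamma^\circ$.
Replace the generator $\eta_i$ by $\eta_i-(\pi_i\times\mathrm{id})^*\theta$, which is an equivariant change.
The differentials become
\[
\diff\alpha_i=\pi_i^*e,\qquad \diff\eta_i=\varepsilon_i+\pi_i^*h-\pi_i^*(c)\,\alpha_i ,
\]
and these formulas make sense over the middle algebra $M'\otimes\Symgr(H[-1])$.
Adjoining the $\alpha_i$ and $\eta_i$ to all three algebras preserves the two quasi-isomorphisms.
On the right, $h$ maps into $H^{2n+1}=0$, so we obtain exactly $A_r(X;c_n(\Omega),c_1(\cL))$.
\end{proof}

\section{The half-space argument}\label{sec:half}

It remains to prove Proposition~\ref{prop:step}.
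We use sheaf cohomology with compact supports of locally compact Hausdorff spaces, through the following standard facts \cite{Bre}.
\begin{itemize}
\item[(C1)] A closed subset $A'\subset A$ gives a long exact sequence
\[
\cdots\to H^{q-1}_c(A')\to H^q_c(A- A')\to H^q_c(A)\to H^q_c(A')\to\cdots.
\]
\item[(C2)] Let $A\to B$ be continuous. If $H_c^*$ vanishes on every fiber, then $H_c^*(A)=0$. If the map is proper and every fiber is a closed simplex, then $H^*_c(B)\cong H^*_c(A)$.
\item[(C3)] An orientable $N$-manifold with boundary $A$ satisfies $H_i(A,\partial A)\cong H_c^{N-i}(A)$.
\end{itemize}
The statements in (C2) follow from the Leray spectral sequence with compact supports, and require no local triviality.

We also use the basic properties of semialgebraic sets \cite[Chapters~2 and~9]{BCR}.
Images and closures are semialgebraic, and taking them does not raise dimension.
The dimension of the source of a semialgebraic map is at most that of the target plus the largest dimension of a fiber.
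A locally compact semialgebraic set has no compactly supported cohomology above its dimension.
Every set and map below is semialgebraic by its definition.

\subsection{Cutting the space in half}

Let $\lambda\colon W\to\RR$ be a linear form with kernel $W'$.
Since $\lambda$ vanishes on $V$, Lemma~\ref{lem:interp} shows that it is non-zero on $W(\vec x,S)$ whenever $|S|\le k+1$.
Thus $\{s\in W(\vec x,S)\mid\lambda(s)\ge0\}$ is a closed half-space.
Its one-point compactification is a closed disc, so
\begin{equation}\label{eq:half}
H_c^*\big(\{s\in W(\vec x,S)\mid\lambda(s)\ge0\}\big)=0\qquad\text{for }|S|\le k+1 .
\end{equation}

Let $P^+\subset P(W)$ and $Z^+\subset Z(W)$ be defined by $\lambda(s)\ge0$, and put $N=\dim P(W)$.
The case $S=\emptyset$ shows that $\lambda$ is a submersion on $P(W)$.
So $Z^+$ is an orientable $N$-manifold with boundary $Z(W')$.
The same case of \eqref{eq:half}, with (C2) applied to $P^+\to\F$, gives
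\begin{equation}\label{eq:P}
H^*_c(P^+)=0 .
\end{equation}
Our task is to control the closed subset $\Sigma=P^+- Z^+$, where the section has a zero.

\subsection{An acyclic resolution}

Recall that $X\subset\RR^m$.
Let $v$ be the map on $X$ whose coordinates are all monomials of degree less than $2k$.
By Lagrange interpolation, $v$ sends any set of at most $2k$ points to a linearly independent set.
Let
\[
B_k=\Big\{\sum_{j=1}^kt_jv(y_j)\ \Big|\ y_1,\dots,y_k\in X,\ t\in\Delta^{k-1}\Big\}.
\]
This set is compact.
Each $\mu\in B_k$ is, in a unique way, a combination with positive coefficients of the images of at most $k$ distinct points, and we call the set of these points $\supp\mu$.
Define
\[
R=\{(s,\vec x,\mu)\in P^+\times B_k\mid s\text{ vanishes on }\supp\mu\}.
\]
It is the image of the closed set $\{s(y_1)=\dots=s(y_k)=0\}$ under the proper map $P^+\times X^k\times\Delta^{k-1}\to P^+\times B_k$.
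Hence $R$ is closed and semialgebraic, and the projection $\tau\colon R\to\Sigma$ is proper.
If $s$ has at most $k$ zeros, then $\tau^{-1}(s,\vec x)$ is the simplex spanned by their images under $v$.

\begin{lemma}\label{lem:acyclic}
We have $H_c^*(R)=0$.
\end{lemma}

\begin{proof}
The fiber of $R\to\F\times B_k$ over $(\vec x,\mu)$ is the half-space in \eqref{eq:half} with $S=\supp\mu$.
Apply (C2).
\end{proof}

\subsection{Sections with many zeros}

Let $T_0\subset\Sigma$ be the locus where $s$ has more than $k$ zeros, possibly infinitely many.
Let $T$ be its closure in $\Sigma$.

\begin{lemma}\label{lem:dimension}
We have $\dim T\le N-2k-2$ and $\dim\tau^{-1}(T)\le N-k-3$.
\end{lemma}

\begin{proof}
Consider
\[
Y=\{(s,\vec x,y_0,\dots,y_k)\in P^+\times\F^{k+1}(X)\mid s(y_0)=\dots=s(y_k)=0\}.
\]
Partition $\F\times\F^{k+1}(X)$ according to which $x_i$ equal which $y_j$.
A piece with $u$ coincidences has dimension $2n(r+k+1-u)$.
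By Lemma~\ref{lem:interp}, the fibers of $Y$ over it have dimension $\dim W-(2n+2)(k+1)-2(r-u)$.
The sum of these two numbers is
\[
\dim W+(2n-2)(r-u)-2(k+1),
\]
which is at most $N-2k-2$ by \eqref{eq:dimP}.
So $\dim Y\le N-2k-2$.
Since $T$ is the closure of the image of $Y$, the first bound follows.

The set $\tau^{-1}(T_0)$ is the image of $Y\times\Delta^{k-1}$ under $(s,\vec x,\vec y,t)\mapsto(s,\vec x,\sum_{j=1}^kt_jv(y_j))$.
Indeed, over $T_0$ the support of $\mu$ can always be enlarged to a set of $k+1$ zeros.
Over $T- T_0$, the fibers of $\tau$ are simplices of dimension at most $k-1$.
Both parts of $\tau^{-1}(T)$ thus have dimension at most $(N-2k-2)+(k-1)$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $q\ge N-k-1$.
Over $\Sigma- T$, the proper map $\tau$ has simplices as fibers.
Using in turn (C2), then (C1) with Lemma~\ref{lem:acyclic}, and then Lemma~\ref{lem:dimension}, we find
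\[
H^q_c(\Sigma- T)\cong H^q_c\big(R-\tau^{-1}(T)\big)\cong H_c^{q-1}\big(\tau^{-1}(T)\big)=0 .
\]
Also $H^q_c(T)=0$, as $q>\dim T$.
So $H^q_c(\Sigma)=0$ by (C1).
Now (C3), (C1) and \eqref{eq:P} give
\[
H_i(Z^+,Z(W'))\cong H_c^{N-i}(Z^+)\cong H_c^{N-i-1}(\Sigma)=0\qquad\text{for }i\le k .
\]
Replacing $\lambda$ by $-\lambda$ gives the same result for the other half $Z^-$.
The manifold $Z(W)$ is the union of $Z^+$ and $Z^-$ along their common collared boundary $Z(W')$, so by excision
\[
H_i(Z(W),Z(W'))\cong H_i(Z^+,Z(W'))\oplus H_i(Z^-,Z(W'))=0\qquad\text{for }i\le k. \qedhere
\]
\end{proof}

\begin{thebibliography}{Mos12}

\bibitem[Aum]{Aum} A.~Aumonier, \emph{An h-principle for complements of discriminants}, arXiv:2112.00326.

\bibitem[AD]{AD} A.~Aumonier and R.~Das, \emph{Homological stability for the space of hypersurfaces with marked points}, arXiv:2312.03355.

\bibitem[BDS]{BDS} M.~Beltrametti, S.~Di Rocco and A.~Sommese, \emph{On generation of jets for vector bundles}, Rev. Mat. Complut. 12 (1999).

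\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bre]{Bre} G.~Bredon, \emph{Sheaf theory}, second edition, Springer, 1997.

\bibitem[CH]{CH} J.~Cirici and G.~Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[DH]{DH} R.~Das and S.~Howe, \emph{Cohomological and motivic inclusion-exclusion}, Compos. Math. 160 (2024).

\bibitem[DT]{DT} R.~Das and P.~Tosteson, \emph{Homology of spaces of curves on blowups}, arXiv:2405.12968.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[Hae]{Hae} A.~Haefliger, \emph{Rational homotopy of the space of sections of a nilpotent bundle}, Trans. Amer. Math. Soc. 273 (1982).

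\bibitem[Hal]{Hal} S.~Halperin, \emph{Lectures on minimal models}, M\'em. Soc. Math. France 9--10 (1983).

\bibitem[Kri]{Kri} I.~Kriz, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[Mos06]{Mos06} J.~Mostovoy, \emph{Spaces of rational maps and the Stone--Weierstrass theorem}, Topology 45 (2006).

\bibitem[Mos12]{Mos12} J.~Mostovoy, \emph{Truncated simplicial resolutions and spaces of rational maps}, Q. J. Math. 63 (2012).

\bibitem[MM]{MM} J.~Mostovoy and E.~Mungu\'ia-Villanueva, \emph{Spaces of morphisms from a projective space to a toric variety}, arXiv:1210.2795.

\bibitem[Pal]{Pal} R.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966).

\bibitem[Tho]{Tho} R.~Thom, \emph{L'homologie des espaces fonctionnels}, Colloque de topologie alg\'ebrique, Louvain, 1956.

\bibitem[Tom]{Tom} O.~Tommasi, \emph{Stable cohomology of spaces of non-singular hypersurfaces}, Adv. Math. 265 (2014).

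\bibitem[Tos]{Tos} P.~Tosteson, \emph{Stable homology of strata of abelian differentials}, arXiv:2603.24563.

\bibitem[Vas]{Vas} V.~Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1994.

\bibitem[Vok]{Vok} L.~Vok\v{r}\'inek, \emph{A generalization of Vassiliev's h-principle}, arXiv:0705.0333.

\bibitem[Zak]{Zak} A.~Zakharov, \emph{Rational homotopy type of complements of submanifold arrangements}, arXiv:2211.05033.

\end{thebibliography}

\end{document}
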